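\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}

\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbf{R}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short linear proof of a De Giorgi type theorem\\ for elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bounded solutions $u:\R^N\to\R^m$ of
\[
\Delta u=\nabla H(u)\quad\text{in }\R^N,
\]
with an arbitrary $H\in C^2(\R^m)$. We give a short proof of the theorem of Fazly and Ghoussoub that, for $N\le 3$, each component of an $H$-monotone solution is one-dimensional. The proof rests on one Caccioppoli inequality for the linearized system, together with the classical inequalities of Harnack and Poincar\'e. It does not use the energy functional, stable solutions, limiting profiles or the geometry of level sets. The key step is an $L^1$ estimate for the Wronskian of two partial derivatives of $u$.
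\end{abstract}

\section{Introduction}

The subject of this note goes back to a question raised by De Giorgi \cite{dg} in 1978.

\begin{conj}
Let $N\le 8$, and let $u:\R^N\to[-1,1]$ solve $\Delta u=u^3-u$ with $\partial_Nu>0$. Then the level sets of $u$ are hyperplanes.
\end{conj}

Ghoussoub and Gui \cite{gg} settled the case $N=2$, and Ambrosio and Cabr\'e \cite{ac} the case $N=3$. The latter result was extended to all nonlinearities by Alberti, Ambrosio and Cabr\'e \cite{aac}. These proofs use the fact that, with $\phi=\partial_Nu$, the quotient $\sigma=\partial_1u/\phi$ solves $\div(\phi^2\nabla\sigma)=0$. A Liouville argument originating in \cite{bcn} then makes $\sigma$ constant as soon as $\int_{B_R}(\phi\sigma)^2\le CR^2$. In fact the weaker bound
\begin{equation}\label{growth}
\int_{B_R}(\phi\sigma)^2\le CR^2\log R\qquad(R\ge2)
\end{equation}
is enough; see Karp \cite{k}, Moschini \cite{mos} and, for systems, Fazly \cite{f1}. In the plane, (\ref{growth}) follows from the boundedness of $\nabla u$. In $\R^3$, obtaining it is the whole difficulty.

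In higher dimensions, Savin \cite{s} proved the conjecture for solutions that tend to $\pm1$ as $x_N\to\pm\infty$, while del Pino, Kowalczyk and Wei \cite{dkw} found counterexamples for $N\ge9$. The recent preprints \cite{cffs,llw} remove the assumption on the limits for $N=4$, and a proof for $N=8$ is announced in \cite{oa}. These results concern the scalar Allen--Cahn equation. Our interest is in classical solutions of the system
\begin{equation}\label{main}
\Delta u=\nabla H(u)\quad\text{in }\R^N,\qquad u:\R^N\to\R^m,\quad H\in C^2(\R^m),
\end{equation}
for which Fazly and Ghoussoub \cite{fg} proposed the following definition and conjecture.

\begin{dfn}\rm
A solution $u$ of (\ref{main}) is {\it $H$-monotone} if, at every $x\in\R^N$,
\[
\partial_Nu_i(x)\ne0\ \text{ for all } i,\qquad
H_{u_iu_j}(u(x))\,\partial_Nu_i(x)\,\partial_Nu_j(x)\le0\ \text{ for all } i\ne j.
\]
\end{dfn}

\begin{conj}\label{conj2}
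If $N\le8$, then the level sets of every component of a bounded $H$-monotone solution of (\ref{main}) are hyperplanes.
\end{conj}

The main theorem of \cite{fg} is that Conjecture \ref{conj2} is true for $N\le3$. We reprove it, under the same hypotheses, as Theorem \ref{mainthm} below.

The argument of \cite{fg} in $\R^3$, which is also the one followed in \cite{f1,f2}, adapts the scheme of \cite{ac,aac}. One shows that $u$ is stable, and that so is its limit $v$ as $x_3\to\infty$. A geometric Poincar\'e inequality, extending that of Sternberg and Zumbrun \cite{sz}, shows that $v$ is one-dimensional. One then bounds the energy of $v$, transfers the bound to $u$ by sliding, and applies the Liouville theorem. The bound on the energy of $v$ is a delicate point. To control $\int|\nabla u|^2$, the potential is normalized by subtracting $\inf_{\R^3}H(u)$, so one needs $H(v)$ to approach this particular value at both ends of the profile. In \cite{fg} the bound is inferred from the one-dimensionality of $v$ without further argument.

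We prove (\ref{growth}) directly, and the values of $H$ play no role. For any $C^2$ function, the derivatives $\phi=\partial_3u$ and $\psi=\partial_1u$ satisfy $\partial_3\psi=\partial_1\phi$, and hence
\begin{equation}\label{identity}
\partial_3(\psi^2)=\partial_1(\phi\psi)-(\phi\,\partial_1\psi-\psi\,\partial_1\phi).
\end{equation}
We show that the Wronskian $\phi\nabla\psi-\psi\nabla\phi$ has $L^1$ norm $O(R\log R)$ on an infinite vertical column of width $2R$. By (\ref{identity}), the integrals of $\psi^2$ over any two horizontal sections of the column then differ by $O(R\log R)$. So it suffices to find one section where the integral is $O(R)$, and we find it in a part of the column where $\psi$ almost has a sign. Both steps, as well as the final Liouville argument, come from Proposition \ref{cacc}.

Several ingredients are borrowed. The equation for the quotients, and the pairing of indices that disposes of the coupling terms, are from \cite{fg}. Testing with a nonlinear function of the solution is the device behind the $L^p$ Liouville theorems of Yau \cite{y} and Karp \cite{k}. The product cutoff in Lemma \ref{good} is of the kind used in \cite{fg} to prove that $v$ is stable. Lateral boundary terms are controlled, as in \cite{ac}, by integrating $\partial_3u$ along vertical lines, and the comparison of sections is in the spirit of Gui's Hamiltonian identities \cite{gui}. To our knowledge, the new points are the $L^1$ estimate of Proposition \ref{wronski} and its use, through (\ref{identity}), in place of an energy estimate.

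\section{A Caccioppoli inequality for systems and first consequences}

Throughout this section, $u$ is a bounded $H$-monotone solution of (\ref{main}) in $\R^3$. Each $\partial_3u_i$ has a constant sign. After replacing some components $u_i$ by $-u_i$, and changing $H$ accordingly, we may assume that all these signs are positive. Set
\[
\phi_i=\partial_3u_i,\qquad \psi_i=\partial_1u_i,\qquad \sigma_i=\frac{\psi_i}{\phi_i},\qquad \Phi=\sum_i\phi_i,\qquad V_{ij}=H_{u_iu_j}(u).
\]
The matrix $V$ is bounded, continuous and symmetric, and $H$-monotonicity says that $V_{ij}\le0$ for $i\ne j$. The functions $\phi_i,\psi_i,\sigma_i$ are $C^1$, and differentiating (\ref{main}) gives, in the weak sense,
\begin{equation}\label{lin}
\Delta\phi_i=\sum_jV_{ij}\phi_j,\qquad \Delta\psi_i=\sum_jV_{ij}\psi_j .
\end{equation}

We always take $R\ge2$. Constants $C$ depend only on $u$ and $H$, and constants $C_R$ may also depend on $R$. For a square or cube $Q$, we write $\lambda Q$ for its concentric dilate by the factor $\lambda$.

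Since $u$ and $\Delta u$ are bounded, so is $\nabla u$, by the interior gradient estimate. Thus
\begin{equation}\label{basic}
0<\phi_i\le C,\qquad |\psi_i|\le C,\qquad \int_{\R}\phi_i(x',x_3)\,dx_3\le 2\|u_i\|_\infty\quad\text{for all }x'\in\R^2 .
\end{equation}

We also need two textbook facts about a positive function $w\in C^1(\R^3)$ and a ball $B$ of radius $r$. If $\Delta w=c(x)w$ weakly in $\R^3$ with $|c|\le\Lambda$, then $\sup_Bw\le K\inf_Bw$. If only $\Delta w\le\Lambda w$ weakly in $\R^3$, then $\int_Bw\le K\inf_Bw$. In both cases $K$ depends only on $\Lambda$ and $r$. These are the Harnack and weak Harnack inequalities \cite[Theorems 8.20 and 8.18]{gt}. By (\ref{lin}), we have $|\Delta\Phi|\le C\Phi$ and $\Delta\phi_i\le V_{ii}\phi_i\le C\phi_i$. Hence, for every cube $Q$ of side $2R$,
\begin{equation}\label{harnack}
\sup_{2Q}\Phi\le C\int_{3Q}\Phi,\qquad\qquad \int_Q\phi_i\le C_R\inf_Q\phi_i .
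\end{equation}
The first inequality comes from unit balls centered in $2Q$, so its constant is independent of $R$. The second comes from a ball of radius $2R$ containing $Q$.

The next inequality is the only other place where (\ref{lin}) is used.

\begin{prop}\label{cacc}
Let $g\in C^1(\R)$ with $g'>0$, and let $\eta$ be Lipschitz with compact support in $\R^3$. Then
\begin{equation}\label{caccg}
\sum_i\int\eta^2\phi_i^2\,g'(\sigma_i)|\nabla\sigma_i|^2\le4\sum_i\int|\nabla\eta|^2\,\frac{\phi_i^2}{g'(\sigma_i)}\,g(\sigma_i)^2 .
\end{equation}
In particular, for $g(s)=s$,
\begin{equation}\label{cacc1}
\sum_i\int\eta^2\phi_i^2|\nabla\sigma_i|^2\le4\sum_i\int|\nabla\eta|^2\psi_i^2 .
\end{equation}
\end{prop}

\noindent\textbf{Proof:} Since $\phi_i^2\nabla\sigma_i=\phi_i\nabla\psi_i-\psi_i\nabla\phi_i$, equations (\ref{lin}) give
\[
\div(\phi_i^2\nabla\sigma_i)=\sum_jV_{ij}\phi_i\phi_j(\sigma_j-\sigma_i).
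\]
Multiply by $g(\sigma_i)$, sum over $i$, and pair the terms $(i,j)$ and $(j,i)$:
\begin{equation}\label{pair}
\sum_ig(\sigma_i)\div(\phi_i^2\nabla\sigma_i)
=\sum_{i<j}(-V_{ij})\phi_i\phi_j(\sigma_i-\sigma_j)\big(g(\sigma_i)-g(\sigma_j)\big)\ge0 .
\end{equation}
Multiplying by $\eta^2$ and integrating by parts, we find that the left side of (\ref{caccg}) is at most
\[
-2\sum_i\int\eta\,g(\sigma_i)\,\phi_i^2\,\nabla\sigma_i\cdot\nabla\eta .
\]
The Cauchy--Schwarz inequality now gives (\ref{caccg}). \hfill$\Box$

\medskip

Our first consequence bounds the Wronskians $\phi_i^2\nabla\sigma_i$ in $L^1$. The right side is linear in $\Phi$, which will allow us to sum over infinitely many cubes.

\begin{prop}\label{wronski}
For every $i$ and every cube $Q$ of side $2R$,
\[
\int_Q\phi_i^2|\nabla\sigma_i|\le C\,\frac{\log R}{R}\int_{3Q}\Phi .
\]
\end{prop}

\noindent\textbf{Proof:} Let $a=\int_{3Q}\Phi$ and $g(s)=\arsinh(as)$, so that $1/g'(s)=\sqrt{a^{-2}+s^2}$. By (\ref{harnack}), $\phi_j\le Ca$ in $2Q$ for every $j$. Therefore
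\begin{equation}\label{weight}
\frac{\phi_j^2}{g'(\sigma_j)}=\phi_j\sqrt{a^{-2}\phi_j^2+\psi_j^2}\le C\phi_j\quad\text{in }2Q .
\end{equation}
We have $(\arsinh t)^2\le C\log^2R$ when $|t|\le R^6$, and $(\arsinh t)^2\le C|t|^{1/2}\le CR^{-3}|t|$ otherwise. Taking $t=a\sigma_j$, we get
\[
\int_{2Q}\phi_j\,g(\sigma_j)^2\le C\int_{2Q}\big(\phi_j\log^2R+aR^{-3}|\psi_j|\big)\le Ca\log^2R .
\]
Choose $\eta$ equal to $1$ on $Q$ and to $0$ outside $2Q$, with $|\nabla\eta|\le C/R$. By the last two displays, the right side of (\ref{caccg}) is at most $CaR^{-2}\log^2R$. The Cauchy--Schwarz inequality and (\ref{weight}) then yield
\[
\Big(\int_Q\phi_i^2|\nabla\sigma_i|\Big)^2
\le\int_Q\frac{\phi_i^2}{g'(\sigma_i)}\ \int_Q\phi_i^2g'(\sigma_i)|\nabla\sigma_i|^2
\le Ca^2\,\frac{\log^2R}{R^2},
\]
which is the claim. \hfill$\Box$

\medskip

We shall use (\ref{cacc1}) twice, each time with the following standard cutoff.

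\begin{lemma}\label{cutoff}
Let $w\ge0$ be a function on $\R^d$ with $\int_{B_R}w\le CR^2\log R$ for all $R\ge2$, and let $E\subset\R^d$ be bounded. Then there are compactly supported Lipschitz functions $\eta$, equal to $1$ on $E$, for which $\int w|\nabla\eta|^2$ is arbitrarily small.
\end{lemma}

\noindent\textbf{Proof:} Fix an integer $p\ge1$ with $E\subset B_{2^p}$. For $q>p$, put $L=\sum_{k=p}^q1/k$. Let $\eta$ equal $1$ on $B_{2^p}$, decrease linearly in $|x|$ by the amount $1/(kL)$ across each annulus $2^k\le|x|\le2^{k+1}$ with $p\le k\le q$, and vanish outside $B_{2^{q+1}}$. Then
\[
\int w|\nabla\eta|^2\le C\sum_{k=p}^q\frac{4^kk}{(2^kkL)^2}=\frac CL,
\]
and $L\to\infty$ as $q\to\infty$. \hfill$\Box$

\medskip

Let $S=(-R,R)^2$, and divide the column $S\times\R$ into the cubes
\[
Q_k=S\times\big((2k-1)R,(2k+1)R\big),\qquad k\in\mathbf Z .
\]
Our second consequence is that the desired quadratic bound holds on at least one of them.

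\begin{lemma}\label{good}
For every $i$ and every $R\ge2$, there is a $k$ such that $\int_{Q_k}|\psi_i|\le CR^2$.
\end{lemma}

\noindent\textbf{Proof:} We first show that
\[
\delta:=\inf_k\int_{Q_k}\phi_i^2|\nabla\sigma_i|^2=0 .
\]
Use (\ref{cacc1}) with $\eta=\xi(x')\chi(x_3)$. Here $\xi$ is a compactly supported Lipschitz function on $\R^2$ equal to $1$ on $S$, and $\chi$ equals $1$ on $[R,(2n+1)R]$ and falls linearly to $0$ on the two adjacent unit intervals. Since $\eta=1$ on $Q_1,\dots,Q_n$ and the $\psi_j$ are bounded,
\[
n\delta\le CnR\int_{\R^2}|\nabla\xi|^2+C\int_{\R^2}\xi^2 .
\]
Dividing by $n$ and letting $n\to\infty$ gives $\delta\le CR\int|\nabla\xi|^2$. Lemma \ref{cutoff}, with $d=2$ and $w=1$, shows that $\delta=0$.

Now let $s$ be the mean of $\sigma_i$ over $Q_k$, and choose $\epsilon\in\{-1,1\}$ with $\epsilon s\ge0$. The function $|\psi_i|-\epsilon\psi_i$ vanishes unless $\epsilon\sigma_i<0$, and in that case it equals $2\phi_i|\sigma_i|\le2\phi_i|\sigma_i-s|$. As it is also bounded,
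\[
0\le|\psi_i|-\epsilon\psi_i\le C\big(\phi_i|\sigma_i-s|\big)^{1/2}.
\]
We apply the Cauchy--Schwarz inequality, the second inequality in (\ref{harnack}), and the Poincar\'e inequality $\int_{Q_k}|\sigma_i-s|\le CR\int_{Q_k}|\nabla\sigma_i|$:
\begin{align*}
\Big(\int_{Q_k}\big(|\psi_i|-\epsilon\psi_i\big)\Big)^2
&\le C\int_{Q_k}\phi_i\ \int_{Q_k}|\sigma_i-s|\\
&\le C_R\Big(\inf_{Q_k}\phi_i\Big)\int_{Q_k}|\nabla\sigma_i|
\le C_R\Big(\int_{Q_k}\phi_i^2|\nabla\sigma_i|^2\Big)^{1/2}.
\end{align*}
Since $\delta=0$ and $C_R$ does not depend on $k$, the right side is at most $1$ for some $k$. For this $k$, integration in $x_1$ gives
\[
\int_{Q_k}|\psi_i|\le1+\Big|\int_{Q_k}\partial_1u_i\Big|\le1+8R^2\|u_i\|_\infty ,
\]
as required. \hfill$\Box$

\section{The De Giorgi type theorem}

It remains to carry the bound of Lemma \ref{good} along the column to the origin.

\begin{thm}\label{mainthm}
Let $N\le3$, $m\ge1$ and $H\in C^2(\R^m)$, and let $u$ be a bounded $H$-monotone solution of (\ref{main}). Then, for each $i$, there are a nonzero vector $\omega_i\in\R^N$ and a strictly monotone function $h_i\in C^2(\R)$ such that $u_i(x)=h_i(\omega_i\cdot x)$. In particular, the level sets of $u_i$ are hyperplanes.
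\end{thm}

\noindent\textbf{Proof:} A solution in lower dimension can be regarded as a solution in $\R^3$ that does not depend on the first $3-N$ variables. We may therefore take $N=3$ and use the normalization and notation of Section 2.

Fix $i$ and $R\ge2$. The cubes $3Q_k$ lie in $3S\times\R$, and no point belongs to more than three of them. Summing Proposition \ref{wronski} over $k$ and using (\ref{basic}), we obtain
\begin{equation}\label{column}
\int_{S\times\R}\phi_i^2|\nabla\sigma_i|\le C\,\frac{\log R}{R}\int_{3S\times\R}\Phi\le CR\log R .
\end{equation}

Let $M(t)=\int_S\psi_i^2(x',t)\,dx'$. Since $\psi_i^2\le C|\psi_i|$ and each $Q_k$ has height $2R$, Lemma \ref{good} provides a $t_0$ with $M(t_0)\le CR$. For the component $u_i$, identity (\ref{identity}) reads
\[
\partial_3(\psi_i^2)=\partial_1(\phi_i\psi_i)-\phi_i^2\,\partial_1\sigma_i .
\]
Integrate it over the part of the column between the heights $t_0$ and $t$. By (\ref{basic}) and (\ref{column}),
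\begin{align*}
|M(t)-M(t_0)|
&\le\sum_\pm\int_{-R}^R\int_{\R}\big(\phi_i|\psi_i|\big)(\pm R,x_2,x_3)\,dx_3\,dx_2+\int_{S\times\R}\phi_i^2|\nabla\sigma_i|\\
&\le CR+CR\log R .
\end{align*}
Hence $M(t)\le CR\log R$ for every $t$, and so
\[
\int_{B_R}\psi_i^2\le\int_{-R}^RM(t)\,dt\le CR^2\log R .
\]

This holds for all $i$ and all $R\ge2$, so Lemma \ref{cutoff} applies with $d=3$ and $w=\sum_i\psi_i^2$. Together with (\ref{cacc1}), it shows that $\sum_i\int_B\phi_i^2|\nabla\sigma_i|^2=0$ for every ball $B$. Thus each $\sigma_i$ is a constant $\alpha_i$, that is, $\partial_1u_i=\alpha_i\,\partial_3u_i$. Exchanging $x_1$ and $x_2$, we also get $\partial_2u_i=\beta_i\,\partial_3u_i$ for a constant $\beta_i$. So $\nabla u_i$ is everywhere parallel to $\omega_i=(\alpha_i,\beta_i,1)$. It follows that $u_i(x)=h_i(\omega_i\cdot x)$, where $h_i(t)=u_i(0,0,t)$ is strictly monotone. \hfill$\Box$

\begin{rem}\rm
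The proof also shows that coupled components share their direction. Once the $\sigma_i$ are constant, the left side of (\ref{pair}) is zero, and hence so is each of the nonnegative terms on the right. Therefore $\omega_i=\omega_j$ whenever $H_{u_iu_j}(u)$ does not vanish identically.
\end{rem}

\begin{rem}\rm
Apart from the bound on $\nabla u$, the nonlinearity enters only through the linear system (\ref{lin}). In particular, the sign of $H_{u_iu_j}$ is needed only on the range of $u$, and no information is required about the critical points of $H$ or its values there.
\end{rem}

\end{document}
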